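\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TAP}{\operatorname{TAP}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tnu}{\tilde\nu}

\begin{document}
\title{The TAP free energy under Plefka's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Plefka's conjecture for the Sherrington--Kirkpatrick model with Ising spins and no external field: at every temperature, the free energy is the maximum of the classical TAP free energy over the magnetizations that satisfy Plefka's condition. For this model, the variational correction and the constraint involving the Parisi measure in the generalized TAP representation of Chen, Panchenko and Subag can therefore be replaced by the explicit Onsager term and a single moment inequality. At low temperature, the near maximizers have a deterministic empirical distribution, saturate Plefka's condition, and are generalized TAP states. The proof compares each magnetization with the pure states of a hotter model, and it uses Lopatto's theorem on full replica symmetry breaking.
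\end{abstract}
\maketitle

\section{Introduction}

At which magnetizations can a mean-field approximation be trusted? The question is particularly sharp for the Sherrington--Kirkpatrick (SK) model \cite{SK},
\[
H_N(m)=\frac1{\sqrt{2N}}\sum_{i,j=1}^N g_{ij}m_im_j,\qquad
F(\beta)=\lim_{N\to\infty}\frac1N\,\E\log\sum_{\sigma\in\{-1,1\}^N}e^{\beta H_N(\sigma)},
\]
where the $g_{ij}$ are independent standard Gaussian variables. Thouless, Anderson and Palmer \cite{TAP} proposed to compute $F(\beta)$ from the function on $[-1,1]^N$
\begin{equation}\label{eq:fN}
f_N(m)=\frac\beta N H_N(m)+\frac1N\sum_{i\le N}S(m_i)+\frac{\beta^2}4\Bigl(1-\frac{\|m\|^2}N\Bigr)^2,
\end{equation}
where $S(a)=-\frac{1+a}2\log\frac{1+a}2-\frac{1-a}2\log\frac{1-a}2$. One cannot maximize $f_N$ freely, since $f_N(0)=\log2+\beta^2/4$ exceeds $F(\beta)$ for $\beta>1$. Plefka \cite{Ple} studied the expansion that leads to \eqref{eq:fN} and arrived at the convergence condition
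\begin{equation}\label{eq:Plefka}
\frac{\beta^2}N\sum_{i\le N}(1-m_i^2)^2\le1 .
\end{equation}
Plefka's conjecture, as formulated in \cite[Section 1.1]{CP} and \cite[Section 3.5]{CPS}, states that the maximum of $f_N$ subject to \eqref{eq:Plefka} converges to $F(\beta)$.

The known TAP representations at low temperature use other constraints. Chen and Panchenko \cite{CP} maximized $f_N$ over those $m$ for which $\|m\|^2/N$ is at least the largest point in the support of the Parisi measure. Chen, Panchenko and Subag \cite{CPS,CPS2}, building on \cite{Sub}, replaced the last two terms of \eqref{eq:fN} by a generalized TAP correction, given by a Parisi-type formula, and obtained a representation on each sphere corresponding to a point of that support. They deduced that $f_N$ can be maximized over the region where their correction is replica symmetric. This region is described by a continuum of inequalities that imply \eqref{eq:Plefka}. They left open whether \eqref{eq:Plefka} is enough.

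For spherical $2$-spin models, the analogue of the conjecture was proved by Belius and Kistler \cite{BK} and extended in \cite{BFK,BBF}. For Ising spins, there are high temperature results \cite{Bel,Gay} and an interpretation of Plefka's conditions through the Hessian of $f_N$ \cite{GSS}. More recently, Boursier \cite{Bou} and Pei \cite{Pei} studied the generalized TAP free energy at upper deviations, and \cite{Pei} includes results on the localization and marginal stability of its near maximizers. These works do not bound $f_N$ on the whole set \eqref{eq:Plefka} at low temperature.

In this paper we prove the conjecture in the form stated in \cite{CPS}, that is, without external field, for all $\beta$. The obstacle is that, for $\beta>3/2$, the set \eqref{eq:Plefka} contains points at which $f_N$ is strictly larger than the generalized TAP free energy. We show that the energy at such points is always too low for this excess to matter. The argument has to use quantitative features of the SK model, because the analogous statement is false for the pure $p$-spin models with $p\geq3$. There $m=0$ satisfies the analogue of \eqref{eq:Plefka} at all temperatures and gives the annealed free energy.

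\section{Main results}

\subsection{The model.}
We measure overlaps in the scale $t=\beta^2q$. For a distribution function $\zeta$ on $[0,\beta^2]$, let $\Phi$ solve
\begin{equation}\label{eq:PDE}
\partial_t\Phi+\tfrac12\bigl(\Phi_{xx}+\zeta(t)\Phi_x^2\bigr)=0,\qquad \Phi(\beta^2,x)=\log2\cosh x .
\end{equation}
The Parisi formula \cite{Gue,Tal} reads
\begin{equation}\label{eq:Parisi}
F(\beta)=\min_\zeta\Bigl(\Phi(0,0)-\frac1{2\beta^2}\int_0^{\beta^2}t\zeta(t)\,dt\Bigr).
\end{equation}
The minimizer is unique \cite{AC2}, and from now on $\zeta$ and $\Phi$ refer to it. Let $T=\beta^2q_\beta$ be the largest point of its support. For $t\ge T$ we have $\Phi(t,x)=\log2\cosh x+(\beta^2-t)/2$. For $\beta\le1$ we have $q_\beta=0$ and $F(\beta)=\log2+\beta^2/4$. Define
\[
dX_t=\zeta(t)\Phi_x(t,X_t)\,dt+dW_t,\qquad X_0=0,\qquad \alpha_t=\Phi_x(t,X_t).
\]
The function $\Phi$ is even and convex in $x$, with bounded spatial derivatives of every positive order \cite{AC1}. We will use three further facts.
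\begin{enumerate}
\item[(P1)] $F$ is convex and differentiable, with $F'(\beta)=\beta^{-3}\int_0^{\beta^2}t\zeta(t)\,dt$ \cite{Pan}.
\item[(P2)] If $t\in\operatorname{supp}\zeta$, then $\beta^2\E\alpha_t^2=t$ and $\beta^2\E\Phi_{xx}(t,X_t)^2\le1$ \cite{AC1,JT}.
\item[(P3)] If $\beta>1$, then $0<q_\beta<1$, $\operatorname{supp}\zeta=[0,T]$ and $\zeta(T-)<2-\sqrt2$. This is contained in Theorems 1.1 and 1.2 of Lopatto's preprint \cite{Lop}.
\end{enumerate}

Let $\MM$ be the space of probability measures on $[0,1]$, with the $L^1$ distance $d_1$ between distribution functions. For $m\in[-1,1]^N$, put $\mu_m=N^{-1}\sum_i\delta_{|m_i|}$. For $\mu\in\MM$, put
\[
q(\mu)=\int b^2d\mu(b),\qquad \Pl(\mu)=\beta^2\int(1-b^2)^2d\mu(b),\qquad
\TAP_0(\mu)=\int S\,d\mu+\frac{\beta^2}4(1-q(\mu))^2 .
\]
Thus $f_N(m)=\beta H_N(m)/N+\TAP_0(\mu_m)$. The generalized TAP correction of \cite{CPS} is a continuous functional $\TAP$ on $\MM$ with $\TAP\le\TAP_0$. The generalized TAP representation \cite[Theorem 2]{CPS} states that, if $\beta^2q\in\operatorname{supp}\zeta$, then in probability
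\begin{equation}\label{eq:CPS}
\lim_{N\to\infty}\max_{\|m\|^2=Nq}\Bigl(\frac\beta NH_N(m)+\TAP(\mu_m)\Bigr)=F(\beta).
\end{equation}
By \cite[Theorem 1]{CPS}, the maximum of the same expression over the whole cube is at most $F(\beta)+o(1)$ with high probability.

\subsection{TAP representation under Plefka's condition.}
Let $P_N$ be the set of $m\in[-1,1]^N$ that satisfy \eqref{eq:Plefka}.

\begin{thm}[Plefka's conjecture]\label{thm:main}
For every $\beta>0$, almost surely,
\[
\lim_{N\to\infty}\max_{m\in P_N}f_N(m)=F(\beta).
\]
The same holds for the supremum over the set where \eqref{eq:Plefka} is strict.
\end{thm}

\subsection{Properties of the maximizers.}
Let $\mu_\beta$ be the law of $|\tanh X_T|$. It describes the magnetization of a pure state, see \cite{CPS2}. The constraint \eqref{eq:Plefka} makes no reference to the Parisi measure, yet it selects this law.

\begin{thm}[Maximizers are generalized TAP states]\label{thm:states}
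Let $\beta>1$. For every $\eps>0$ there is $c>0$ such that, almost surely for large $N$, every $m\in P_N$ with $f_N(m)\ge F(\beta)-c$ satisfies $d_1(\mu_m,\mu_\beta)<\eps$. Moreover,
\[
q(\mu_\beta)=q_\beta,\qquad\Pl(\mu_\beta)=1,\qquad\TAP(\mu_\beta)=\TAP_0(\mu_\beta).
\]
\end{thm}

The proof also shows that the range of $q$ in \eqref{eq:CPS} cannot be enlarged.

\begin{cor}\label{cor:range}
For $\beta>1$, the representation \eqref{eq:CPS} holds if and only if $q\in[0,q_\beta]$.
\end{cor}

\subsection{Classical and generalized corrections.}
It was anticipated in \cite{CPS} that Plefka's condition does not imply $\TAP=\TAP_0$. The threshold is exactly $\beta=3/2$.

\begin{prop}\label{prop:32}
If $\Pl(\mu)\le1$ and $\beta^2(1-q(\mu))\le3/2$, then $\TAP(\mu)=\TAP_0(\mu)$. The second assumption follows from the first when $\beta\le3/2$. For every $\beta>3/2$ there is $\mu$ with $\Pl(\mu)=1$ and $\TAP(\mu)<\TAP_0(\mu)$.
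\end{prop}

\begin{cor}\label{cor:field}
For $\beta\le3/2$, Theorem \ref{thm:main} remains true in the presence of any external field $h$, with $\beta H_N(m)+h\sum_im_i$ in place of $\beta H_N(m)$.
\end{cor}

\begin{remark}
The conjecture is stated in \cite{CP} with an external field, and we do not settle the case $h\neq0$, $\beta>3/2$. The proof of Theorem \ref{thm:main} for $\beta>3/2$ depends on (P3). In particular, it does not give a derivation of the TAP formula independent of the Parisi solution.
\end{remark}

\section{General outline and further results}

\subsection{Fixing the empirical measure.}
For $\mu\in\MM$, define
\[
\mathcal E(\mu)=\lim_{\eps\downarrow0}\limsup_{N\to\infty}\E\max_{d_1(\mu_m,\mu)\le\eps}\frac{H_N(m)}N,
\qquad G_\beta(\mu)=\beta\mathcal E(\mu)+\TAP_0(\mu).
\]
Both theorems will follow from the next statement.

\begin{prop}\label{prop:gap}
Let $\beta>1$, and suppose that $q(\mu)\ge q_\beta$ or $\Pl(\mu)\le1$. Then $G_\beta(\mu)\le F(\beta)$, with strict inequality unless $\mu=\mu_\beta$.
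\end{prop}

\subsection{A tilted Guerra bound.}
Throughout the paper we write, for $y\ge0$ and $b\in[0,1]$,
\[
a=\tanh y,\qquad u=1-a^2,\qquad v=1-b^2,\qquad D(b,y)=\log2\cosh y-by-S(b).
\]
The function $D\geq0$ is the relative entropy of a spin of mean $b$ with respect to a spin of mean $a$. For $\Theta\in C([0,1])$, let
\[
\delta_\Theta(y)=\max_{b\in[0,1]}\bigl(\Theta(b)-D(b,y)\bigr).
\]

\begin{lem}\label{lem:tilt}
Let $\beta>0$, $q(\mu)\ge q_\beta$ and $t=\beta^2q(\mu)$. Let $\gamma>0$ satisfy $\gamma\ge\zeta(t-)$. Then, for all $\Theta\in C([0,1])$,
\[
G_\beta(\mu)\le F(\beta)-\int\Theta\,d\mu+\frac1\gamma\,\E\bigl(e^{\gamma\delta_\Theta(|X_t|)}-1\bigr).
\]
\end{lem}

This is enough when $q(\mu)\ge q_\beta$. When $q(\mu)<q_\beta$, we will apply the lemma at the smaller inverse temperature $\beta_1$ for which $q_{\beta_1}=q(\mu)$. The pure states at $\beta_1$ saturate Plefka's condition, whereas $\mu$ satisfies it with room to spare, by the factor $(\beta_1/\beta)^2$. Hence $\mu$ is far from $\mu_{\beta_1}$, and the lemma converts this distance into a loss of energy.

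\subsection{The law of the cavity field.}
To quantify the loss we need information on $X_T$. We write $\nu[\varphi]$ for $\int\varphi\,d\nu$. Let $\pi$ be the probability measure on $[0,\infty)$ with density proportional to $\cosh^{-7/5}y$. Under $\pi$, the variable $u$ has the $\mathrm{Beta}(7/10,1/2)$ distribution.

\begin{prop}\label{prop:law}
For $\beta>1$, let $\nu$ be $\beta^2$ times the law of $|X_T|$, let $K=\beta^2(1-q_\beta)$, and let $\Sigma=\nu[S(a)]-K^2/4$.
\begin{enumerate}
\item[(i)] $\nu[u]=K$ and $\nu[u^2]=1$.
\item[(ii)] $\nu[u\varphi]\le K\pi[\varphi]$ for every nondecreasing $\pi$-integrable $\varphi(y)$. In particular,
\[
1\le K\le12/7,\qquad\nu[\sqrt u\,]\le2.502K,\qquad\Sigma\le0.81 .
\]
\item[(iii)] $\nu[a^2e^{-ry}]\le 5/(3r^2)$ for all $r>0$.
\item[(iv)] $\beta^2\E\tanh^2X_t<t$ for $T<t\le\beta^2$.
\item[(v)] $F(\beta)-\beta F'(\beta)=\Sigma/\beta^2$.
\item[(vi)] $q_\beta$ is continuous on $(1,\infty)$ and tends to $0$ as $\beta\downarrow1$.
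\end{enumerate}
\end{prop}

Part (ii) controls $\nu$ at short distances. Part (iii) is a pseudogap estimate: in an averaged sense, the density of $\nu$ grows at most linearly, uniformly in $\beta$. Together they give the following inequality, in which $\tau$ stands for $\beta_1/\beta$. Put $\psi(x)=\frac53(e^{3x/5}-1)$.

\begin{prop}\label{prop:comp}
Let $\nu,K,\Sigma$ be as in Proposition \ref{prop:law}, at any inverse temperature greater than $1$. Let $\tau\in(0,1)$ and $\eta=1-\tau$. Let $\tnu$ be a finite measure on $[0,1]$ with $\tnu[v]=K$ and $\tnu[v^2]\le\tau^2$, and set
\[
\DD=\sup_{\Theta\in C([0,1])}\bigl(\tnu[\Theta]-\nu[\psi(\delta_\Theta)]\bigr).
\]
Then
\begin{equation}\label{eq:Delta}
\Delta:=\DD+\eta\,\tnu[S]-\frac{\eta K^2}{4\tau}-\min\bigl\{\eta\Sigma,\ 0.27(1-\tau^3)\bigr\}>0 .
\end{equation}
\end{prop}

In Section \ref{sec:main} we deduce the two theorems from Proposition \ref{prop:gap}. In Section \ref{sec:red} we prove Lemma \ref{lem:tilt} and then Proposition \ref{prop:gap}, assuming Propositions \ref{prop:comp} and \ref{prop:law}. These are proved in Sections \ref{sec:comp} and \ref{sec:law}. Section \ref{sec:classical} contains the proofs of Proposition \ref{prop:32} and Corollary \ref{cor:field}, and Section \ref{sec:anal} collects elementary estimates on $S$ and $D$.

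\section{TAP representation under Plefka's condition}\label{sec:main}

Let $\mathcal C\subseteq\MM$ be closed, and suppose that $G_\beta<c$ on $\mathcal C$. Each $\mu\in\mathcal C$ is the center of a ball on which the expected maximum of $f_N$ has upper limit less than $c$. Finitely many of these balls cover $\mathcal C$. Gaussian concentration and the Borel--Cantelli lemma then give a deterministic $c'<c$ such that
\begin{equation}\label{eq:cover}
\limsup_{N\to\infty}\max_{\mu_m\in\mathcal C}f_N(m)\le c'\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:states}]
We have $G_\beta\le F(\beta)$ on the closed set $\{\Pl\le1\}$. This follows from Proposition \ref{prop:gap} if $\beta>1$, and from Lemma \ref{lem:tilt} with $\Theta=0$ if $\beta\le1$. So \eqref{eq:cover} gives the upper bound in Theorem \ref{thm:main}. For $\beta>1$, applying \eqref{eq:cover} with $c=F(\beta)$ to $\{\Pl\le1,\ d_1(\cdot,\mu_\beta)\ge\eps\}$ gives the first assertion of Theorem \ref{thm:states}. The identities $q(\mu_\beta)=q_\beta$ and $\Pl(\mu_\beta)=1$ are Proposition \ref{prop:law}(i).

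For the lower bound, let $\beta>1$ and let $m^N$ be a maximizer in \eqref{eq:CPS} with $q=q_\beta$. Since $\TAP\le\TAP_0$, we have $f_N(m^N)\ge F(\beta)-o(1)$ in probability. Apply Proposition \ref{prop:gap} and \eqref{eq:cover} to closed subsets of $\{q(\mu)=q_\beta\}$. This shows that $\mu_{m^N}\to\mu_\beta$ and $f_N(m^N)\to F(\beta)$ in probability. Comparing with \eqref{eq:CPS} gives $\TAP(\mu_\beta)=\TAP_0(\mu_\beta)$. For $\beta\le1$, take $m^N=0$.

In both cases, $f_N(m^N)\to F(\beta)$ and $\Pl(\mu_{m^N})\le1+o(1)$. Move each coordinate of $m^N$ away from the origin so that $1-m_i^2$ is multiplied by $1-\eps$. With high probability, the new point satisfies \eqref{eq:Plefka} strictly. Each coordinate moves by at most $\sqrt\eps$, and the operator norm of $(g_{ij})$ is $O(\sqrt N)$ with high probability. Hence the change in $f_N$ tends to zero with $\eps$, uniformly in $N$. This proves the lower bound in probability, and Gaussian concentration makes it almost sure.
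\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
For $q\le q_\beta$, combine \eqref{eq:CPS} with (P3). For $q>q_\beta$, Proposition \ref{prop:gap} gives $G_\beta<F(\beta)$ on $\{q(\mu)=q\}$. The claim then follows from \eqref{eq:cover} and $\TAP\le\TAP_0$.
\end{proof}

\section{Reduction to a model at higher temperature}\label{sec:red}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
We use the upper bound in the ground state formula of Chen and Panchenko \cite[Theorem 5]{CP}. For $J\in C([-1,1])$ and $t=\beta^2q$, it gives
\begin{equation}\label{eq:Guerra}
\lim_{\eps\downarrow0}\lim_{N\to\infty}\E\max_{|\|m\|^2/N-q|<\eps}\frac1N\Bigl(\beta H_N(m)+\sum_{i\le N}J(m_i)\Bigr)
\le\Psi(0,0)-\frac1{2\beta^2}\int_0^tr\zeta(r)\,dr,
\end{equation}
where $\Psi$ solves the equation in \eqref{eq:PDE} on $[0,t)$ with $\Psi(t,x)=\max_{|b|\le1}(bx+J(b))$. Take $J(b)=S(b)+\Theta(|b|)$, so that $\Psi(t,x)=\log2\cosh x+\delta_\Theta(|x|)$. The left side of \eqref{eq:Guerra} is at least $\beta\mathcal E(\mu)+\int(S+\Theta)\,d\mu$.

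Put $V=\Psi-\Phi+(\beta^2-t)/2$. This function is bounded, and $V(t,x)=\delta_\Theta(|x|)$ because $t\ge T$. Since $\zeta=1$ on $[t,\beta^2]$, the formula \eqref{eq:Parisi} shows that the right side of \eqref{eq:Guerra} equals
\[
F(\beta)-\frac{\beta^2-t}2+\frac{\beta^4-t^2}{4\beta^2}+V(0,0)=F(\beta)-\frac{\beta^2}4(1-q)^2+V(0,0).
\]
Hence $G_\beta(\mu)\le F(\beta)-\int\Theta\,d\mu+V(0,0)$. Subtracting the equations for $\Psi$ and $\Phi$ gives
\[
\partial_rV+\tfrac12V_{xx}+\zeta\Phi_xV_x=-\tfrac12\zeta V_x^2 .
\]
By It\^o's formula, $e^{\gamma V(r,X_r)}$ has drift $\frac\gamma2(\gamma-\zeta)V_x^2e^{\gamma V}\ge0$ on $[0,t)$. Therefore
\[
1+\gamma V(0,0)\le e^{\gamma V(0,0)}\le\E e^{\gamma\delta_\Theta(|X_t|)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Suppose first that $q=q(\mu)\ge q_\beta$, and let $t=\beta^2q$. Lemma \ref{lem:tilt} with $\Theta=0$ gives $G_\beta(\mu)\le F(\beta)$. If equality holds, apply the lemma with $\gamma=1$ and $\Theta=\eps\varphi$, for $\varphi\in C([0,1])$. Since $D\ge(b-a)^2/2$ and $D(a,y)=0$, we have $\delta_{\eps\varphi}(y)/\eps\to\varphi(a)$ boundedly as $\eps\downarrow0$. Thus $\int\varphi\,d\mu\le\E\varphi(|\tanh X_t|)$ for every $\varphi$, which means that $\mu$ is the law of $|\tanh X_t|$. In particular $\beta^2\E\tanh^2X_t=t$. Proposition \ref{prop:law}(iv) forces $t=T$, and so $\mu=\mu_\beta$.

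Suppose now that $q<q_\beta$ and $\Pl(\mu)\le1$. By the Cauchy--Schwarz inequality, $1-q\le1/\beta$, so $q>0$. By Proposition \ref{prop:law}(vi), there is $\beta_1\in(1,\beta)$ with $q_{\beta_1}=q$. Let $\nu,K,\Sigma$ correspond to $\beta_1$, and put
\[
\tau=\beta_1/\beta,\qquad\eta=1-\tau,\qquad\tnu=\beta_1^2\mu .
\]
Then $\tnu[v]=K$ and $\tnu[v^2]\le\tau^2$. By (P3), Lemma \ref{lem:tilt} applies at $\beta_1$ with $\gamma=3/5$, and it gives
\begin{equation}\label{eq:red1}
\beta_1^2\bigl(F(\beta_1)-G_{\beta_1}(\mu)\bigr)\ge\DD .
\end{equation}
The energy $\mathcal E(\mu)$ does not depend on the temperature, so the definition of $G$ gives
\begin{equation}\label{eq:red2}
\beta_1^2\bigl(G_{\beta_1}(\mu)-\tau G_\beta(\mu)\bigr)=\eta\,\tnu[S]-\frac{\eta K^2}{4\tau}.
\end{equation}
We compare the two free energies in two ways. By convexity and Proposition \ref{prop:law}(v),
\[
F(\beta_1)-\tau F(\beta)\le\eta\bigl(F(\beta_1)-\beta_1F'(\beta_1)\bigr)=\eta\Sigma/\beta_1^2 .
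\]
By parts (ii) and (v) of the same proposition, $(F(x)/x)'\ge-0.81x^{-4}$ for $x>1$. Integrating this over $[\beta_1,\beta]$, we obtain
\begin{equation}\label{eq:red3}
\beta_1^2\bigl(\tau F(\beta)-F(\beta_1)\bigr)\ge-\min\bigl\{\eta\Sigma,\ 0.27(1-\tau^3)\bigr\}.
\end{equation}
The sum of \eqref{eq:red1}, \eqref{eq:red2} and \eqref{eq:red3} is $\tau\beta_1^2(F(\beta)-G_\beta(\mu))\ge\Delta$, and $\Delta>0$ by Proposition \ref{prop:comp}.
\end{proof}

\section{Proof of the comparison inequality}\label{sec:comp}

We prove Proposition \ref{prop:comp} by choosing $\Theta$ explicitly in each of four ranges of $\tau$. Recall that $1\le K\le12/7$, and put
\[
\Lambda=K/\tau,\qquad\ell=\log(K/\tau^2)=\log(\Lambda^2/K).
\]
Since $(e^z-1-z)/z^2$ is increasing and is less than $5/9$ at $z=0.3$,
\begin{equation}\label{eq:psi}
\psi(x)\le x+x^2/3\quad\text{for }x\le1/2 .
\end{equation}
Let $L=\tnu[v^2]\le\tau^2$. Jensen's inequality for the probability measure $v\tnu/K$ gives
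\begin{equation}\label{eq:Jensen}
\tnu[v\log v]\le K\log(L/K)\le-K\ell .
\end{equation}
Together with Lemma \ref{lem:S}, the first of these inequalities gives $\tnu[S]\ge\frac K4\log(4eK/L)+0.096L$. The right side is decreasing in $L\in(0,1]$, so
\begin{equation}\label{eq:Slow}
\tnu[S]\ge\frac K4(\ell+\log4e)+0.096\tau^2 .
\end{equation}

\subsection{Quadratic test functions.}
Take $\Theta=\frac\kappa2v-\frac\lambda4v^2-\eta_0S$, and write $\delta_\Theta=\Theta(a)+R$ as in Lemma \ref{lem:quad}. Recall that $\tnu[v]=\nu[u]$ and $\nu[u^2]=1$. If $\delta_\Theta\le1/2$, then \eqref{eq:psi} gives
\begin{equation}\label{eq:quadD}
\DD+\eta_0\bigl(\tnu[S]-\nu[S(a)]\bigr)\ge\frac\lambda4(1-\tau^2)-\nu[R]-\frac13\nu[\delta_\Theta^2].
\end{equation}

\subsubsection*{Case 1: $\tau\ge3/4$}
Take $\eta_0=\eta$, $\kappa=2.6\eta$ and $\lambda=3\eta$. The function $g$ of Lemma \ref{lem:quad} is then $\eta g_1$, where $g_1(y)=y+0.4a-3a^3$. The derivative $g_1'=1-8.6u+9u^2$ vanishes at $u=0.8200\ldots$ and $u=0.1354\ldots$, where $g_1=0.393\ldots$ and $g_1=-0.382\ldots$, respectively. Also, $0.4a-3a^3\le-2.55$ for $y\ge2.95$. Hence $g_1\ge-0.4$ and
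\[
g_1^2\le\varphi(y):=0.16+\bigl((y-2.55)^2-0.16\bigr)\mathbf 1_{y\ge2.95}.
\]
The function $\varphi$ is nondecreasing and satisfies $\sqrt u\,\varphi\le0.16$, because $\sqrt u\le2e^{-y}$. The normalizing constant of $\pi$ is $\frac12B(0.7,0.5)=1.2529\ldots$, so the density of $\pi$ is at most $2.11e^{-1.4y}$. Therefore
\[
\pi[\varphi]\le0.16+2.11e^{-4.13}\bigl(2/1.4^3+0.8/1.4^2\bigr)<0.2 .
\]
The constant $c$ in Lemma \ref{lem:quad} is at least $1-1.6\eta\ge0.6$, so $R\le\frac56\eta^2u\varphi$. By Proposition \ref{prop:law}(ii) and $\eta\le1/4$,
\[
\nu[R]\le K\eta^2/6,\qquad0\le R\le\eta\sqrt u/30 .
\]

Next, Lemma \ref{lem:S} gives
\[
0.606-0.75u+\tfrac14\log u\le\frac{\Theta(a)}{\eta u}\le0.704-0.75u+\tfrac14\log u .
\]
The right side is maximal at $u=1/3$, where it is less than $0.2$. The left side multiplied by $\sqrt u$ is at least $-1/(2e)$ for $u\le0.8$, and at least $-0.144+\frac14\log0.8>-0.2$ for $u\ge0.8$. Hence $|\Theta(a)|\le0.2\eta\sqrt u$ and $|\delta_\Theta|\le0.24\eta\sqrt u$. Using \eqref{eq:quadD} and the first term of the minimum in \eqref{eq:Delta}, we get
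\[
\frac\Delta{\eta^2}\ge\frac34(1+\tau)-\frac{K^2}{4\tau}-K\Bigl(\frac16+\frac{0.24^2}3\Bigr)\ge1.3125-0.9796-0.3187>0 .
\]

In the remaining cases we use the second term of the minimum.

\subsubsection*{Case 2: $7K/27\le\tau\le3/4$}
Take $\eta_0=0$, $\kappa=1/6$ and $\lambda=3/5$. Then $g=a(13/30-3a^2/5)\in[-1/6,\,0.1418]$. In Lemma \ref{lem:quad} we have $c=17/30$ where $g\ge0$, and $c\ge7/9$ where $g<0$. Hence $R\le0.018u$ and $|\delta_\Theta|\le0.102u$. By \eqref{eq:quadD},
\[
\DD\ge0.15(1-\tau^2)-0.018K-0.004 .
\]
With \eqref{eq:Slow}, this gives $\Delta/\eta\ge Q_1(K,\tau)$, where
\[
Q_1(K,\tau)=\frac K4\log\frac{4eK}{\tau^2}-\frac{K^2}{4\tau}-0.12(1+\tau)-0.174\tau^2-\frac{0.018K+0.004}{1-\tau}.
\]
As $K\ge1>\tau$, the function $Q_1$ is concave in each variable separately. It is therefore enough to consider $\tau=3/4$ and $\tau=7K/27$. On the first line,
\[
Q_1(1,3/4)=0.011\ldots,\qquad Q_1(12/7,3/4)=0.073\ldots .
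\]
On the second line, $\Lambda=27/7$ is constant, $1-\tau\ge5/9$, and
\[
\frac{Q_1}K=\frac14\log\frac{4e\Lambda^2}K-\frac\Lambda4-\frac{0.12}K-\frac{0.12}\Lambda-\frac{0.174K}{\Lambda^2}-\frac{0.018+0.004/K}{1-K/\Lambda}.
\]
The derivative of this expression in $K$ is at most $-1/(4K)+0.128/K^2<0$. Its minimum is thus attained at $K=12/7$, and $Q_1(12/7,4/9)=0.025\ldots>0$.

\subsection{Logarithmic test functions.}
For $0<k<1$ and $0<c\le2k$, take
\[
\Theta=\frac1{4k}\bigl((1-k+\log c)v-(1-k)v\log v\bigr).
\]
By Lemma \ref{lem:D} and the inequality $v-v\log(v/w)\le w$,
\[
\Theta-D\le\frac1{4k}\Bigl(v-v\log\frac v{cu^k}\Bigr)-\frac u4\le\bar\delta:=\frac{cu^k}{4k}-\frac u4\le\frac12 .
\]
Since $\psi$ is increasing, \eqref{eq:psi} and \eqref{eq:Jensen} yield
\begin{equation}\label{eq:logD}
\frac{4\DD}K\ge\frac1k\Bigl(1+\log c+(1-k)\ell-\frac{c\,\nu[u^k]}K\Bigr)-\frac4{3K}\nu[\bar\delta^2].
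\end{equation}
From \eqref{eq:Delta} and \eqref{eq:Slow} we also have
\begin{equation}\label{eq:logDelta}
\frac{4\Delta}K\ge\frac{4\DD}K+(1-\tau)(\ell+\log4e)-\Lambda+K-\frac{1.08}K .
\end{equation}

\subsubsection*{Case 3: $27/7\le\Lambda\le6$}
Take $k=1/2$ and $c=0.4$. Then $|\bar\delta|\le0.2\sqrt u$. By \eqref{eq:logD} and Proposition \ref{prop:law}(ii),
\[
\frac{4\DD}K\ge\ell+2+2\log0.4-0.8\cdot2.502-\frac{0.16}3\ge\ell-1.89 .
\]
Thus $4\Delta/K\ge Q_2(K,\Lambda)$, where
\[
Q_2(K,\Lambda)=2\ell-\frac K\Lambda(\ell+\log4e)+\log4e-1.89-\Lambda+K-\frac{1.08}K,\qquad\ell=\log\frac{\Lambda^2}K .
\]
In the present range $\ell\ge2.16$, and so
\[
\partial_KQ_2=1-\frac2K+\frac{1.08}{K^2}-\frac{\ell+\log4}\Lambda\le0.21-0.59<0 .
\]
The second derivative of $(\ell+\log4e)/\Lambda$ in $\Lambda$ is $(2(\ell+\log4e)-6)/\Lambda^3>0$, so $Q_2$ is concave in $\Lambda$. It remains to compute
\[
Q_2(12/7,27/7)=0.024\ldots,\qquad Q_2(12/7,6)=0.117\ldots .
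\]

\subsubsection*{Case 4: $\Lambda\ge6$}
Take $k=7/(4\Lambda)$. Since $u^k=u^{k+1}+a^2u^k\le u+4^ka^2e^{-2ky}$, Proposition \ref{prop:law}(iii) gives
\[
\nu[u^k]\le M:=K+\frac{5\cdot4^k}{12k^2}.
\]
Take $c=K/M$. Then $A:=c/(4k)\le3Kk/(5\cdot4^k)\le0.3$, so $c$ is admissible. From $\bar\delta^2\le A^2u^k+u^2/16$ we obtain
\[
\frac4{3K}\nu[\bar\delta^2]\le\frac A{3k}+\frac1{12K}\le\frac K{5\cdot4^k}+\frac1{12K}.
\]
Using $\log(1+x)\le x$ and $12k^2\Lambda^2/5=7.35$, we also have
\[
\frac{\log c+\ell}k=\frac1k\log\frac{\Lambda^2}M\ge\frac47\Lambda\log7.35-\log4-\frac{4.2K}{4^k\Lambda}.
\]
Here $\frac47\log7.35>1.1398$. Substituting these bounds in \eqref{eq:logD} and \eqref{eq:logDelta} gives
\[
\frac{4\Delta}K\ge0.1398\Lambda+1-\frac K\Lambda\log\frac{4e\Lambda^2}K-K4^{-7/(4\Lambda)}\Bigl(\frac{4.2}\Lambda+0.2\Bigr)+K-\frac{1.164}K .
\]
Every term on the right is nondecreasing in $\Lambda\ge6$. Setting $\Lambda=6$, we find
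\[
\frac{4\Delta}K\ge1.838-\frac K6\log\frac{144e}K+0.399K-\frac{1.164}K .
\]
This function is concave on $[1,12/7]$, with values $0.078\ldots$ and $0.291\ldots$ at the endpoints. The four cases cover all $\tau\in(0,1)$, and Proposition \ref{prop:comp} is proved.\qed

\section{Properties of the cavity field}\label{sec:law}

In this section we prove Proposition \ref{prop:law}. Along $X$, It\^o's formula gives
\begin{equation}\label{eq:Ito}
d\Phi=\tfrac12\zeta\alpha^2dt+\alpha\,dW,\qquad d\alpha=\Phi_{xx}\,dW,\qquad d\Phi_{xx}=-\zeta\Phi_{xx}^2dt+\Phi_{xxx}\,dW .
\end{equation}
By (P2) and (P3), $\beta^2\E\alpha_t^2=t$ on $[0,T]$. Differentiating this identity, we get
\begin{equation}\label{eq:marg}
\beta^2\E\Phi_{xx}(t,X_t)^2=1,\qquad0\le t\le T .
\end{equation}
At $t=T$, these two identities are part (i).

We will use a factorization of the density $\rho_t$ of $X_t$, which also plays a central role in \cite{Lop}. By Girsanov's theorem and \eqref{eq:PDE}, the law of $X$ on $[0,t]$ has density
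\[
\exp\int_0^t\zeta(r)\,d\Phi(r,X_r)=\exp\Bigl(\zeta(t-)\Phi(t,X_t)-\int_{[0,t)}\Phi(r,X_r)\,\zeta(dr)\Bigr)
\]
with respect to Wiener measure. Hence, with $B^\circ$ a Brownian bridge on $[0,t]$,
\begin{equation}\label{eq:fact}
\rho_t(x)\propto e^{\zeta(t-)\Phi(t,x)-U_t(x)},\qquad
U_t(x)=\frac{x^2}{2t}-\log\E\exp\Bigl(-\int_{[0,t)}\Phi\bigl(r,\tfrac rtx+B_r^\circ\bigr)\zeta(dr)\Bigr).
\end{equation}
The function $U_t$ is even, and it is convex by Pr\'ekopa's theorem \cite{Pre}. Its second derivative is bounded uniformly for $t$ away from zero.

\begin{proof}[Proof of (ii)]
By \eqref{eq:fact} and $\zeta(T-)\le3/5$, the ratio $\rho_T(y)/\cosh^{3/5}y$ is nonincreasing on $[0,\infty)$. So the probability measure $u\nu/K$ has a nonincreasing density with respect to $\pi$. Chebyshev's association inequality gives the first claim.

Taking $\varphi=-u$ gives $1\ge7K/12$, and $K\ge1$ because $u\ge u^2$. Taking $\varphi=u^{-1/2}$ gives the bound on $\nu[\sqrt u\,]$, since
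\[
\pi[u^{-1/2}]=\Gamma(0.2)\Gamma(1.2)/\Gamma(0.7)^2=2.5016\ldots .
\]
Finally, take $\varphi=S(a)/u$, which is increasing by Lemma \ref{lem:S}. We have $\pi[a^2]=5/12$, $\pi[a^4]=25/88$, and $\pi[-\log u]=\frac{\Gamma'}{\Gamma}(1.2)-\frac{\Gamma'}{\Gamma}(0.7)<0.931$. The same lemma therefore gives
\[
\pi[S(a)/u]\le\log2+\frac{0.931}4-0.056\cdot\frac5{12}-0.015\cdot\frac{25}{88}<0.9 .
\]
Thus $\Sigma\le0.9K-K^2/4\le0.81$.
\end{proof}

\begin{proof}[Proof of (iii)]
We first show that, for all $s>0$,
\begin{equation}\label{eq:mmse}
\nu\bigl[a^2\mathfrak m(y^2/s)\bigr]\le s,\qquad\text{where }\ \mathfrak m(z)=e^{-z/2}\,\E\sech(\sqrt z\,\xi)
\end{equation}
and $\xi$ is standard Gaussian. For $s\ge T$ this is trivial, since $\nu[a^2]=T$. Let $s<T$ and $t=T-s$. Let $k_+$ and $k_-$ be the conditional densities of $X_t$ given $X_T=y$ and $X_T=-y$. Given $|X_T|$, the sign of $X_T$ is uniform. Additional conditioning decreases the expected conditional variance, so
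\begin{equation}\label{eq:var}
s=\beta^2\E\operatorname{Var}(\alpha_T\mid X_t)\ge\beta^2\E\operatorname{Var}\bigl(\alpha_T\bigm|X_t,|X_T|\bigr)=\nu\Bigl[a^2\int\frac{2k_+k_-}{k_++k_-}\,dx\Bigr].
\end{equation}

By time reversal \cite{HP}, $Z_r=X_{T-r}$ is a diffusion on $[0,s]$ with drift $-\zeta\Phi_x+\partial_x\log\rho_{T-r}$. By \eqref{eq:fact}, this means that
\[
dZ_r=-U_{T-r}'(Z_r)\,dr+dB_r
\]
for a Brownian motion $B$. The drift is Lipschitz and nonincreasing in space.

We use coupling by change of measure, as in \cite{ATW}. Start $Z$ from $y>0$, and put $\theta=2y/s$. Let $\bar Z$ start from $-y$ and solve the same equation, with the same $B$ and an extra drift $\theta$, up to the first time $\sigma$ at which it meets $Z$. After $\sigma$, let $\bar Z=Z$. Before $\sigma$ we have $0<Z_r-\bar Z_r\le2y-\theta r$, so $\sigma\le s$. Put $L_r=\exp(-\theta B_r-\theta^2r/2)$. Under the measure with density $L_\sigma$, the process $\bar Z$ is the reversed diffusion started from $-y$. Since $\bar Z_s=Z_s$, it follows that
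\[
(k_-/k_+)(Z_s)=\E(L_\sigma\mid Z_s).
\]
The function $\omega(x)=2x/(1+x)$ is concave and $L$ is a martingale. Two applications of Jensen's inequality give
\[
\int\frac{2k_+k_-}{k_++k_-}\,dx=\E\,\omega\bigl(\E(L_\sigma\mid Z_s)\bigr)\ge\E\,\omega(L_\sigma)\ge\E\,\omega(L_s)=\mathfrak m(y^2/s).
\]
The last equality is a Gaussian change of variables, using $\omega(x)=\sqrt x\sech(\frac12\log x)$. With \eqref{eq:var}, this proves \eqref{eq:mmse}.

Since $\sech x\ge e^{-x^2/2}$ and $1+z\le2e^{(z-1)/2}$,
\[
\mathfrak m(z)\ge e^{-z/2}(1+z)^{-1/2}\ge2^{-1/2}e^{1/4}e^{-3z/4}\ge0.9\,e^{-3z/4}.
\]
Taking $s=3/(4p)$ in \eqref{eq:mmse}, we obtain for all $p>0$
\[
\nu[a^2e^{-py^2}]\le\frac5{6p}=\frac53\int_0^\infty ye^{-py^2}dy .
\]
The function $e^{-ry}$ is a mixture of the functions $e^{-py^2}$. Hence $\nu[a^2e^{-ry}]\le\frac53\int_0^\infty ye^{-ry}dy=5/(3r^2)$.
\end{proof}

\begin{proof}[Proof of (iv)]
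For $t\ge T$, we have $\alpha_t=\tanh X_t$ and $d\alpha=(1-\alpha^2)\,dW$. Put $n_j(t)=\beta^2\E(1-\alpha_t^2)^j$. It\^o's formula gives
\begin{equation}\label{eq:moments}
n_1'=-n_2,\qquad n_2'=4n_2-6n_3 .
\end{equation}
By \eqref{eq:fact}, $\rho_t(y)/\cosh y$ is nonincreasing on $[0,\infty)$. As in (ii), this implies
\[
\frac{n_3}{n_2}\ge\frac{\int_0^\infty\sech^5y\,dy}{\int_0^\infty\sech^3y\,dy}=\frac34 .
\]
Thus $n_2$ is strictly decreasing, and $n_2<n_2(T)=1$ after time $T$. Since $\beta^2\E\alpha_t^2=T+\int_T^tn_2$, the claim follows.
\end{proof}

\begin{proof}[Proof of (v)]
This identity is a form of the entropy formula for TAP states in \cite{CPS2}, and we include its short derivation. Put $I=\int_0^Tt\zeta(t)\,dt$, so that
\[
\beta^3F'(\beta)=\int_0^{\beta^2}t\zeta(t)\,dt=I+TK+K^2/2
\]
by (P1). By \eqref{eq:Ito} and \eqref{eq:marg}, $\beta^2\E\Phi_{xx}(t,X_t)=K+\int_t^T\zeta$ for $t\le T$. Hence
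\[
\beta^2\E\alpha_TX_T=\beta^2\int_0^T\E\bigl(\zeta\alpha_t^2+\Phi_{xx}\bigr)dt=TK+2I .
\]
Since $\log2\cosh y=S(a)+ay$, the first equation in \eqref{eq:Ito} gives
\[
\beta^2\Phi(0,0)=\nu[S(a)]+TK+2I+\tfrac12(T+K)K-\tfrac12I .
\]
By \eqref{eq:Parisi}, $\beta^2F(\beta)=\nu[S(a)]+I+TK+K^2/4$. Subtracting the formula for $\beta^3F'(\beta)$ proves (v).
\end{proof}

\begin{proof}[Proof of (vi)]
The Parisi functional is jointly continuous and its minimizer is unique, so the Parisi measure is weakly continuous in $\beta$. This makes $q_\beta$ lower semicontinuous. By (P3), the atom at $q_\beta$ has mass at least $2/5$. Hence, as $\beta'\to\beta$, every limit point of $q_{\beta'}$ is an atom of the Parisi measure at $\beta$, which gives upper semicontinuity. Finally, $K\ge1$ means that $q_\beta\le1-\beta^{-2}$.
\end{proof}

\section{Classical TAP correction}\label{sec:classical}

\begin{proof}[Proof of Proposition \ref{prop:32}]
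Both corrections vanish at $\delta_1$, so assume that $\mu\neq\delta_1$. Let $Y_0$ have law $\mu$, and let $dY=(1-Y^2)\,dW$. In our time scale, the criterion of \cite[Section 3.5]{CPS} states that $\TAP(\mu)=\TAP_0(\mu)$ if and only if
\begin{equation}\label{eq:RS}
\int_0^t\bigl(\beta^2\E(Y_r-Y_0)^2-r\bigr)dr\le0\quad\text{for all }t\in[0,\beta^2(1-q(\mu))].
\end{equation}
(The tilted Gaussian expectation that defines $\gamma_\mu(s)$ in \cite{CPS} equals $\E(Y_{\beta^2s}-Y_0)^2$.)

The moments $n_j(t)=\beta^2\E(1-Y_t^2)^j$ satisfy \eqref{eq:moments}, and $\beta^2\E(Y_r-Y_0)^2=\int_0^rn_2$. If $n_1(0)\le3/2$, then $n_1\le3/2$ at all times. The Cauchy--Schwarz inequality gives $n_3\ge n_2^2/n_1$, and so $n_2'\le4n_2(1-n_2)$. Therefore $n_2(0)\le1$ implies $n_2\le1$ at all times, and \eqref{eq:RS} holds. If $\beta\le3/2$ and $\Pl(\mu)\le1$, then $n_1(0)\le\beta\sqrt{n_2(0)}\le3/2$.

For $\beta>3/2$, take $\mu=\delta_b$ with $1-b^2=1/\beta$. Then $n_2(0)=1$ and $n_2'(0)=4-6/\beta>0$, so \eqref{eq:RS} fails for small $t$.
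\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
The generalized TAP correction does not depend on the field, and \eqref{eq:CPS} and the upper bound following it remain valid \cite[Section 2.4]{CPS}. By Proposition \ref{prop:32}, $f_N$ agrees with the generalized TAP free energy on $P_N$. This gives the upper bound.

For the lower bound, include the field in the energy term of $G_\beta$ and start $X$ from $h$. The bound \eqref{eq:Guerra} holds with $\Psi(0,h)$, so Lemma \ref{lem:tilt} is unchanged. As in Sections \ref{sec:main} and \ref{sec:red}, the empirical measures of the maximizers in \eqref{eq:CPS} with $q=q_\beta$ converge to the law of $|\tanh X_T|$. This law satisfies $\Pl\le1$ by (P2), which holds with a field \cite{JT}. We conclude by the displacement of coordinates used in Section \ref{sec:main}.
\end{proof}

\section{Analytical results}\label{sec:anal}

\begin{lem}\label{lem:S}
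The function $S(b)/v$ is increasing on $[0,1)$, and
\[
\frac14\log\frac{4e}v+0.096v\le\frac{S(b)}v\le\log2+\frac14\log\frac1v-0.056b^2-0.015b^4 .
\]
\end{lem}
\begin{proof}
The expansion $S(b)=\sum_{n\ge1}\frac{1-b^{2n}}{2n(2n-1)}$ gives $S(b)/v=\sum_{j\ge0}c_jb^{2j}$ with $c_j=\sum_{n>j}\frac1{2n(2n-1)}>0$. This proves monotonicity. We have $c_0=\log2$, and $c_j\le\sum_{n>j}\frac1{4n(n-1)}=\frac1{4j}$ for $j\ge1$. Hence
\[
\frac{S(b)}v=\log2+\frac14\log\frac1v-\sum_{j\ge1}e_jb^{2j},\qquad e_j=\frac1{4j}-c_j\ge0 .
\]
Here $e_1=\frac34-\log2>0.056$ and $e_2=\frac{17}{24}-\log2>0.015$, which gives the upper bound. Letting $b\uparrow1$ shows that $\sum_je_j=\log2-\frac14\log4e>0.096$. The lower bound follows from $b^{2j}\le1-v$.
\end{proof}

\begin{lem}\label{lem:D}
For $y\ge0$ and $b\in[0,1]$,
\begin{equation}\label{eq:Poisson}
4D(b,y)\ge v\log(v/u)-v+u .
\end{equation}
Moreover, with $d=b-a$,
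\begin{equation}\label{eq:Bern}
D\ge\frac{d^2}2,\qquad D\ge\frac{d^2}{2u}\ \text{ if }d\ge0,\qquad D\ge\frac{d^2}{2(u+2|d|/3)}\ \text{ if }d\le0 .
\end{equation}
\end{lem}
\begin{proof}
The two sides of \eqref{eq:Poisson} agree at $b=a$. With $z=\tanh^{-1}b$, the derivative in $b$ of their difference is $4\int_y^z(1-b\tanh x)\,dx$, which has the sign of $b-a$. This proves \eqref{eq:Poisson}.

Next, $D=\int_a^b\frac{b-x}{1-x^2}\,dx$, which gives the first two bounds in \eqref{eq:Bern}. For the third, use $1-x^2\le u+2(a-x)$ on $[b,a]$. Then apply Jensen's inequality to the probability density $2(x-b)/d^2$, under which $a-x$ has mean $|d|/3$.
\end{proof}

\begin{lem}\label{lem:quad}
Let $0\le\eta_0<1$ and $0\le\kappa\le\lambda$. Put $\Theta=\frac\kappa2v-\frac\lambda4v^2-\eta_0S$ and
\[
g=\eta_0y+a(\lambda u-\kappa),\qquad
c=\begin{cases}1-\eta_0-(\lambda-\kappa)&\text{if }g\ge0,\\ 1-\eta_0-\frac43|g|&\text{if }g<0.\end{cases}
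\]
Wherever $c>0$, the remainder $R=\delta_\Theta(y)-\Theta(a)$ satisfies $0\le R\le ug^2/(2c)$.
\end{lem}
\begin{proof}
Let $d=b-a$ and $\tau_0=1-\eta_0$. Since $S(a)-S(b)=D+yd$ and $v-u=-2ad-d^2$,
\[
\Theta(b)-\Theta(a)-D=gd-\tfrac12(\kappa-\lambda u)d^2-\tfrac\lambda4(v-u)^2-\tau_0D .
\]
The choice $b=a$ shows that $R\ge0$.

If $g\ge0$, the first bound in \eqref{eq:Bern} shows that the right side is at most $gd-cD$. This is nonpositive for $d\le0$, and it is at most $ug^2/(2c)$ for $d\ge0$ by the second bound.

If $g<0$, then $\kappa-\lambda u>0$, so the right side is at most $gd-\tau_0D$. Only $d<0$ matters. In that case, with $w=u+2|d|/3$,
\[
gd-\tau_0D\le|g||d|-\frac{\tau_0d^2}{2w}\le\frac{g^2w}{2\tau_0}.
\]
If the middle expression is positive, then $|d|\le2|g|w/\tau_0$. This implies $w\le u\tau_0/c$, and the claim follows.
\end{proof}

\end{document}
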